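\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Double dimers on a torus and stable pairs on quasi-homogeneous space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Euler characteristic generating functions of Donaldson-Thomas and Pandharipande-Thomas theory for every monomial space curve $(t^a,t^b,t^c)$, and for every union of two such curves with the same exponents. The answers are dimer and double-dimer partition functions on a punctured torus, and we evaluate them by determinants. For two branches, a loop around the puncture has weight $q^{a+b+c}+q^{-a-b-c}$. As an application, we show that the series of a space curve is not determined by its semigroup of values.
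\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Donaldson-Thomas (DT) theory and Pandharipande-Thomas (PT) theory attach two Laurent series to a Cohen-Macaulay curve $Z\subset\C^3$ through the origin. The series $V(Z)$ records the Euler characteristics of the spaces of ways to add embedded points to $Z$ at the origin. The series $W(Z)$ does the same for stable pairs supported on $Z$. By the punctual form of a theorem of Stoppa and Thomas \cite[Section 1]{ST},
\begin{equation}\label{eqn:ptdt}
V(Z)=M(q)W(Z),\qquad M(q)=\prod_{i\ge1}(1-q^i)^{-i}.
\end{equation}
This identity leaves open the problem of computing either side.

There are two large classes of curves for which the problem is solved. If $Z$ is a monomial thickening of the coordinate axes, then $V(Z)$ is the topological vertex \cite{ORV}, and $W(Z)$ counts labelled box configurations \cite{PTvertex}. Jenne, Webb and Young \cite{JWY} showed that the latter form a double-dimer model, and so obtained a combinatorial proof of \eqref{eqn:ptdt} for these curves. If $Z$ is planar, then $W(Z)$ is read off from the HOMFLY polynomial of its link, as conjectured by Oblomkov and Shende \cite{OS} and proved by Maulik \cite{Ma}.

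Much less is known for other space curves. The Hilbert zeta function of a reduced curve is rational \cite{BRV}. The closest explicit result is due to Diaconescu, Porta, Sala and Vosoughinia \cite{DPSV}, who use flops to relate one family of quasi-homogeneous complete intersections to plane curves. They observe that a direct approach by torus localization leads to a difficult enumeration of constrained three-dimensional partitions. In this paper we carry out that enumeration for arbitrary weights, with one or two branches, and without a complete intersection hypothesis.

Fix positive integers $a,b,c$ with $\gcd(a,b,c)=1$. Let $C$ be the curve $t\mapsto(t^a,t^b,t^c)$, and let $\delta$ be the number of gaps of the semigroup $\Gamma=\langle a,b,c\rangle$. Put
\[
n=a+b+c,\qquad Q=q^n,\qquad \sigma=Q+Q^{-1},\qquad [h]=\frac{Q^h-Q^{-h}}{Q-Q^{-1}}.
\]
In Section~\ref{sec:def} we construct a honeycomb graph $H$ with $n$ faces, one of which is marked. It lies on a torus whose first homology group is
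\[
L=\{u\in\Z^3\mid au_1+bu_2+cu_3=0\}.
\]
Each edge $e$ has an explicit weight $q^{\theta(e)}$. The \emph{type} of a collection of edges counts its edges in each of the three directions, and the $n\times n$ Kasteleyn matrix $K$ records types with variables $z_1,z_2,z_3$.

\begin{thm}\label{thm:one}
We have
\[
W(C)=\frac{q^{-\delta}}{1-Q}\sum_D q^{\theta(D)}=\pm\frac{q^{-\delta}}{1-Q}\,[z_1^az_2^bz_3^c]\det K,
\]
where $D$ runs over the dimer configurations on $H$ of type $(a,b,c)$. The sign is the one that makes the lowest coefficient equal to $1$.
\end{thm}

Our main result concerns the union of $C$ with a translate $pC\ne C$, where $p\in(\C^*)^3$. Let $U(p)$ be the set of primitive vectors $u\in L$, up to sign, for which $p^u:=p_1^{u_1}p_2^{u_2}p_3^{u_3}=1$. These index the irreducible binomial surfaces containing both branches, and $U(p)$ is empty for very general $p$.

\begin{thm}\label{thm:two}
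We have
\begin{equation}\label{eqn:main}
W(C\cup pC)=\frac{q^{-2\delta}}{(1-Q)^2}\sum_\omega q^{\theta(\omega)}\,2^{l}\,\sigma^{k}\,\kappa_p(\omega),
\end{equation}
where $\omega$ runs over the double-dimer configurations on $H$ of type $(2a,2b,2c)$. Here $\omega$ has $k$ contractible loops surrounding the marked face, $l$ other contractible loops, and $2m$ noncontractible loops. The factor $\kappa_p(\omega)$ is $\binom{2m}{m}$, unless $m>0$ and the noncontractible loops have their class in $U(p)$, in which case
\[
\kappa_p(\omega)=\binom{2m}{m}+(\sigma-2)\sum_{h=1}^m\binom{2m}{m+h}[h].
\]
\end{thm}

The sum in \eqref{eqn:main} is also determinantal. For each primitive $u\in L$ we define a $2n\times2n$ Kasteleyn matrix $K_u$, which depends on two further variables $\alpha$ and $\beta$. Let $\Phi_u=[z_1^{2a}z_2^{2b}z_3^{2c}]\det K_u$, and let $\CT$ denote the coefficient of $\alpha^0\beta^0$ in the expansion at $\alpha=0$.

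\begin{thm}\label{thm:det}
For any primitive $v\in L$,
\[
W(C\cup pC)=\frac{q^{-2\delta}}{(1-Q)^2}\Biggl(\CT\Phi_v+\sum_{u\in U(p)}\CT\frac{(\sigma-2)\,\alpha^2\,\Phi_u}{(1-Q\alpha^2)(1-Q^{-1}\alpha^2)}\Biggr).
\]
Only finitely many terms of the sum are nonzero.
\end{thm}

By \eqref{eqn:ptdt}, these theorems compute the DT series as well. For Gorenstein curves they give the Euler characteristics of the punctual Hilbert schemes \cite[Proposition B.5]{PTbps}. They also show a departure from the planar case, where the series is a topological invariant: in Example~\ref{ex:789} we find two curves with the same semigroup of values and different series.

The proof of Theorem~\ref{thm:two} passes through the following correspondences:
\[
\begin{matrix}\text{$\C^*$-fixed}\\ \text{stable pairs}\end{matrix}
\;\leftrightarrow\;
\begin{matrix}\text{periodic labelled}\\ \text{box configurations}\end{matrix}
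\;\leftrightarrow\;
\begin{matrix}\text{periodic $AB$}\\ \text{configurations}\end{matrix}
\;\rightarrow\;
\begin{matrix}\text{double-dimer}\\ \text{configurations on $H$.}\end{matrix}
\]
The idea of replacing a $\PP^1$ of labels by two unlabelled configurations, and then superimposing their tilings, is taken from \cite{JWY}. Two features are new on the torus. First, labels have monodromy, so the section of a stable pair imposes a topological condition on the level sets of a height function. Second, the last arrow has infinite fibers. Summing over a fiber is a random walk problem, and its solution converts the topological condition into the loop weight $\sigma$. To prove Theorem~\ref{thm:det} we use Kenyon's $SL_2$ determinant \cite{Ke}, with a connection chosen so that a constant term weights the loops of every slope correctly.

Several ingredients of Theorem~\ref{thm:one} have appeared in other settings. Its two-generator analogue rests on the lattice path count of Beauville \cite{Be}. Periodic lozenge tilings of a fixed type are studied in representation theory as cuts of quivers \cite{DG}, and are related to upper sets in \cite{To}. The sign in Lemma~\ref{lem:sign} is part of Kasteleyn theory on the torus \cite{KOS}, and volume weights on the torus are considered in \cite{Se}.

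Our method does not reach three or more branches; see Remark~\ref{rem:more}.

\section{Definitions}\label{sec:def}

Write $(d_1,d_2,d_3)=(a,b,c)$. Let $Z$ be a union of $N$ distinct translates of $C$. The coordinate ring of $Z\setminus\{0\}$ is $\C[t^{\pm1}]^N$, and we put $\delta(Z)=\dim\C[t]^N/\cO_Z$. A stable pair with support $Z$, whose cokernel has length $j$ and is supported at the origin, is the same as an $\cO_Z$-module $F$ with
\[
\cO_Z\subseteq F\subseteq\C[t^{\pm1}]^N,\qquad\dim F/\cO_Z=j.
\]
These modules form a projective variety $P_j(Z)$, and we define
\[
W(Z)=\sum_{j\ge0}\chi(P_j(Z))\,q^{j-\delta(Z)}.
\]
The series $V(Z)$ is defined in the same way from the ideals $J\subseteq I_Z$ for which $I_Z/J$ has length $j$ and is supported at the origin.

Rescaling $t$ gives an action of $\C^*$ on $P_j(Z)$. Its fixed points are the graded modules, so in computing $\chi(P_j(Z))$ we may restrict to those.

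Regard $\Z^3/\Z(1,1,1)$ as the triangular lattice in the plane, with arrows in the directions of the three standard basis vectors. The homomorphism $u\mapsto au_1+bu_2+cu_3$ from this lattice onto $\Z/n$ has kernel $L$. The quotient of the plane by $L$ is therefore a triangulated torus $\T$ with vertex set $\Z/n$ and $H_1(\T,\Z)=L$. For each $i\in\Z/n$ and $s\in\{1,2,3\}$ there is an arrow $e\colon i\to i+d_s$ of \emph{type} $s$, and we put $d(e)=d_s$. Every triangle is bounded by a directed cycle with one arrow of each type.

Let $H$ be the dual graph. We identify its edges with the arrows and its faces with $\Z/n$, and we mark the face $0$. The white and the black vertices can each be indexed by $\Z/n$ so that the three arrows leaving $i$ are the following edges:
\[
\begin{array}{c|ccc}
\text{type}&1&2&3\\ \hline
\text{white vertex}&i&i-a&i-a-b\\
\text{black vertex}&i&i-a-c&i-a
\end{array}
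\]
A \emph{dimer configuration} is a perfect matching of $H$. A \emph{double-dimer configuration} is a multiset of edges covering each vertex twice; it consists of doubled edges and disjoint loops. We write $\tau(\cdot)\in\Z^3$ for the type of a multiset of edges.

\begin{defn}
For $i\in\Z/n$, let $w_i$ be the least element of $\Gamma$ congruent to $i$. Choose an expression of $w_i$ as an ordered sum of generators. It determines a directed path $\pi_i$ from $0$ to $i$. Let $\theta_i(e)$ be the number of times that $\pi_i$ uses $e$, and put $\theta=\sum_i\theta_i$. We extend $\theta_i$ and $\theta$ additively to multisets of edges.

The matrix $K$ has rows indexed by white vertices and columns by black vertices. An edge $e$ of type $s$ contributes the entry $z_sq^{\theta(e)}$, and all other entries are zero.
\end{defn}

\begin{defn}\label{def:Ku}
Let
\[
X=\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix},\qquad
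Y=\begin{pmatrix}\beta&1\\ \eta&(1+\eta)\beta^{-1}\end{pmatrix},\qquad
\eta=-\frac{(\sigma-2)\alpha^2}{(1-\alpha^2)^2}.
\]
Given a primitive $u\in L$, complete it to a basis $u,u'$. Cut $\T$ into a parallelogram along the closed geodesics of directions $u$ and $u'$ through the center of the marked face, perturbing $H$ so that it crosses them transversely. Follow an edge $e$ from white to black. Write down $X^{\pm1}$ each time it passes to the translate of the parallelogram by $\pm u$, and $Y^{\pm1}$ each time it passes to the translate by $\pm u'$. Let $\phi_e\in SL_2$ be the resulting product. The matrix $K_u$ is obtained from $K$ by replacing the entry $z_sq^{\theta(e)}$ with the block $z_sq^{\theta(e)}\phi_e$.
\end{defn}

Thus the $\phi_e$ are the parallel transports of a flat connection on $\T^\circ$, the torus punctured at the center of the marked face. We write $\phi_\gamma$ for the monodromy along a loop $\gamma$.

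A \emph{cocycle} is a real function on arrows that sums to zero around each triangle.

\begin{lemma}\label{lem:cocycle}
A cocycle is cohomologous to the function obtained by averaging it over the arrows of each type. It is a coboundary if and only if these three averages vanish.
\end{lemma}

\begin{proof}
The group $\Z/n$ acts on $\T$ by translations, which are homotopic to the identity, and it is transitive on the arrows of each type. This proves the first claim. The second follows, since the averages of a coboundary are zero.
\end{proof}

\section{One branch}

\subsection{Box configurations}

A \emph{box configuration} is a nonempty set $\Delta\subset\Z$ that is bounded below and satisfies $\Delta+d_s\subseteq\Delta$ for each $s$. It contains all large integers, and its preimage in $\Z^3$ is an $L$-periodic stack of boxes. Its \emph{charge} is
\[
\ch(\Delta)=|\Delta\cap\Z_{<0}|-|\Z_{\ge0}\setminus\Delta|.
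\]
The graded modules in $P_j(C)$ are the spans of $\{t^i\mid i\in\Delta\}$, where $0\in\Delta$ and $\ch(\Delta)=j-\delta$. Hence
\begin{equation}\label{eqn:W1}
W(C)=\sum_{\Delta\ni0}q^{\ch(\Delta)}.
\end{equation}

\subsection{Box configurations and the dimer model}

For $i\in\Z/n$, let $\mu_\Delta(i)$ be the least element of $\Delta$ congruent to $i$. For an arrow $e\colon i\to i'$, define $\varepsilon_\Delta(e)$ by
\begin{equation}\label{eqn:eps}
\mu_\Delta(i')=\mu_\Delta(i)+d(e)-n\,\varepsilon_\Delta(e).
\end{equation}

\begin{lemma}\label{lem:bij}
The function $\varepsilon_\Delta$ is the indicator function of a dimer configuration $D_\Delta$ of type $(a,b,c)$. The map $\Delta\mapsto(D_\Delta,\,-\mu_\Delta(0)/n)$ is a bijection onto the set of pairs $(D,f)$, where $D$ has type $(a,b,c)$ and $f\in\Z$. Under this bijection,
\[
\ch(\Delta)=\theta(D)-\delta+nf,\qquad\text{and}\qquad 0\in\Delta\iff f\ge0.
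\]
\end{lemma}

\begin{proof}
Since $\mu_\Delta(i)+d(e)\in\Delta$, the number $\varepsilon_\Delta(e)$ is a nonnegative integer. Summing \eqref{eqn:eps} around a triangle shows that its three values there add up to $1$, so $D_\Delta$ is a perfect matching. Summing \eqref{eqn:eps} over the $n$ arrows of type $s$ shows that $D_\Delta$ has $d_s$ edges of that type.

Conversely, let $D$ have type $(a,b,c)$ and indicator function $\varepsilon$. By Lemma~\ref{lem:cocycle}, the cocycle $d-n\varepsilon$ is the coboundary of a unique function $\mu$ with $\mu(0)=-nf$. Summing along $\pi_i$ gives
\begin{equation}\label{eqn:mu}
\mu(i)=w_i-n\theta_i(D)-nf.
\end{equation}
In particular, $\mu(i)$ is an integer congruent to $i$. Since $\mu(i)+d(e)\ge\mu(i')$ for every arrow, the set $\Delta=\bigcup_i(\mu(i)+n\Z_{\ge0})$ is a box configuration, and it is the only one that maps to $(D,f)$. Finally, $\mu_\Gamma(i)=w_i$ and $\ch(\Gamma)=-\delta$, so the formula for the charge follows by summing \eqref{eqn:mu} over $i$.
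\end{proof}

\subsection{The determinant}

A dimer configuration $D$ is a bijection from white vertices to black vertices, and so has a sign $\sgn(D)$.

\begin{lemma}\label{lem:sign}
All dimer configurations of type $(a,b,c)$ have the same sign.
\end{lemma}

\begin{proof}
Let $\Delta\not\subseteq\Delta'$ be box configurations, and let $j$ be the least element of $\Delta\setminus\Delta'$. If $j-d_s$ were in $\Delta$, it would be in $\Delta'$, and then so would $j$. Hence $\Delta\setminus\{j\}$ is a box configuration. It follows that any two box configurations are connected, through their intersection, by removing and adding single elements.

Removing $j$ increases $\mu_\Delta(j)$ by $n$. By \eqref{eqn:eps}, this replaces the three arrows entering the face $j$ with the three arrows leaving it. This rotation of a hexagon multiplies the bijection by a $3$-cycle, which is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
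Substitute Lemma~\ref{lem:bij} into \eqref{eqn:W1} and sum over $f\ge0$. This gives the first equality, and the second follows from Lemma~\ref{lem:sign}. The lowest term of $W(C)$ comes from $\Delta=\Gamma$ alone, so its coefficient is $1$.
\end{proof}

\section{Two branches}

Throughout this section $Z=C\cup pC$ with $pC\ne C$. The condition $pC\ne C$ says that $p^u\ne1$ for some $u\in L$.

\subsection{Labelled box configurations}

The $s$th coordinate function acts on $\C[t^{\pm1}]^2$ as $t^{d_s}g_s$, where $g_s=\diag(1,p_s)$. A graded module $F=\bigoplus_it^iF_i$ in $P_j(Z)$ is therefore a sequence of subspaces $F_i\subseteq\C^2$ such that
\begin{enumerate}
\item $F_i=0$ for $i\ll0$ and $F_i=\C^2$ for $i\gg0$,
\item $g_sF_i\subseteq F_{i+d_s}$ for all $i$ and $s$, and
\item $(1,1)\in F_0$.
\end{enumerate}
We call such a sequence a \emph{labelled box configuration}. The sets
\[
\Delta^+=\{i\mid F_i\ne0\}\quad\text{and}\quad\Delta^-=\{i\mid F_i=\C^2\}
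\]
are nested box configurations, and $j-\delta(Z)=\ch(\Delta^+)+\ch(\Delta^-)$. Each $i$ in $S=\Delta^+\setminus\Delta^-$ carries the \emph{label} $F_i\in\PP^1$.

Make $\Z$ into a graph by joining $i$ to $i+d_s$ with an edge of type $s$. The \emph{class} of a closed walk in this graph is the vector $u\in L$ that counts its steps of each type, with signs.

\begin{defn}
A connected subset of $\Z$ is \emph{free} if $p^u=1$ for the class $u$ of every closed walk that it contains.
\end{defn}

\begin{lemma}\label{lem:chi}
Fix $\Delta^-\subseteq\Delta^+$, and suppose that $S$ has $r$ connected components. The variety of labelled box configurations with these sets has Euler characteristic
\[
\begin{cases}
2^r&\text{if }0\in\Delta^-,\\
2^{r-1}&\text{if $0$ lies in a free component of $S$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Condition (2) is automatic unless $i$ and $i+d_s$ both lie in $S$, when it says $F_{i+d_s}=g_sF_i$. So the labels on a component are determined by any one of them, and that one must be fixed by $\diag(1,p^u)$ for the class $u$ of every closed walk in the component. The possible labels form a $\PP^1$ if the component is free. Otherwise they are the two coordinate lines. In both cases the Euler characteristic is $2$.

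Condition (3) holds if $0\in\Delta^-$ and fails if $0\notin\Delta^+$. If $0\in S$, it prescribes a label that is not a coordinate line. This leaves one labelling of the component of $0$ if that component is free, and none otherwise.
\end{proof}

\subsection{$AB$ configurations}

An \emph{$AB$ configuration} is an ordered pair $(A,B)$ of box configurations. It is \emph{admissible} if either $0\in A\cap B$, or $0$ lies in a free component of $A\setminus B$.

\begin{lemma}\label{lem:AB}
We have $W(Z)=\sum q^{\ch(A)+\ch(B)}$, where the sum is over the admissible $AB$ configurations.
\end{lemma}

\begin{proof}
Fix $\Delta^+=A\cup B$ and $\Delta^-=A\cap B$. If $i\in A$ then $i+d_s\in A$, and likewise for $B$, so no edge joins $A\setminus B$ to $B\setminus A$. Conversely, the union of $\Delta^-$ with any set of components of $S$ is a box configuration. The pairs $(A,B)$ therefore correspond to the $2^r$ ways of assigning each component of $S$ to $A$ or to $B$. The number of admissible assignments is the number in Lemma~\ref{lem:chi}.
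\end{proof}

\subsection{$AB$ configurations and the double-dimer model}\label{sec:dd}

An $AB$ configuration gives a double-dimer configuration $\omega=D_A+D_B$ of type $(2a,2b,2c)$, and a \emph{height function} $h=(\mu_B-\mu_A)/n$ on the faces of $H$. By \eqref{eqn:eps}, for each arrow $e\colon i\to i'$,
\begin{equation}\label{eqn:height}
h(i')-h(i)=\varepsilon_A(e)-\varepsilon_B(e).
\end{equation}
Call the components of the complement of the loops of $\omega$ \emph{regions}. Then $h$ is constant on each region, and it changes by $\pm1$ across each loop.

To split a double-dimer configuration as an ordered sum $D+D'$ of dimer configurations, one makes one of two choices on each loop. We record the choice by orienting the edges of $D$ from white to black and those of $D'$ from black to white. The noncontractible loops are disjoint simple curves, so they all have the same primitive class $\pm u\in L$.

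\begin{lemma}\label{lem:split}
Let $\omega$ have type $(2a,2b,2c)$. Its number of noncontractible loops is even, say $2m$. A splitting $\omega=D+D'$ has $\tau(D)=\tau(D')=(a,b,c)$ if and only if $m$ of these loops are oriented each way.
\end{lemma}

\begin{proof}
Let $\varepsilon$ and $\varepsilon'$ be the indicator functions of $D$ and $D'$. The cocycle $\varepsilon-\varepsilon'$ is Poincar\'e dual to the union of the oriented loops. That union has class $ju$, where $j$ is the signed number of noncontractible loops. By Lemma~\ref{lem:cocycle}, $j=0$ if and only if $\tau(D)=\tau(D')$.

The same lemma shows that $\varepsilon-\varepsilon'$ is cohomologous to $2(\varepsilon-d/n)$. The cocycle $\varepsilon-d/n$ has integer periods, because the sum of $d$ along a closed walk in $\Z/n$ is divisible by $n$. As $u$ is primitive, $j$ is even.
\end{proof}

We next express admissibility in terms of $h$.

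\begin{lemma}\label{lem:lift}
Suppose that $0\in A\setminus B$, so that $h(0)>0$. Let $R\subseteq\T$ be the connected component, containing the marked face, of the union of the closed faces on which $h>0$. The classes of the closed walks in the component of $0$ in $A\setminus B$ form the image of $H_1(R,\Z)$ in $L$.
\end{lemma}

\begin{proof}
Since $H$ is trivalent, every closed curve in $R$ is homotopic to a closed walk along arrows between faces of $R$. The elements of $A\setminus B$ congruent to $i$ are the integers $j\equiv i$ with $\mu_A(i)\le j<\mu_B(i)$, and there are some exactly when $h(i)>0$. So reduction modulo $n$ takes a closed walk in the component of $0$ to a closed walk in $R$ with the same class.

Conversely, take a closed walk in $R$ based at the marked face. If it uses an arrow in $D_A\cap D_B$, replace that step with the other two sides of an adjacent triangle. Those sides lie in neither matching, so the new walk stays in $R$ by \eqref{eqn:height}.

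Each arrow $e\colon i\to i'$ of the new walk lifts to an edge of $A\setminus B$, namely the edge from $\mu_A(i)$ to $\mu_A(i)+d(e)=\mu_A(i')+n\varepsilon_A(e)$. This is clear if $\varepsilon_A(e)=0$. If $\varepsilon_A(e)=1$, then $\varepsilon_B(e)=0$, so $h(i')=h(i)+1\ge2$, and again the endpoint is not in $B$.

Finally, if $j$ and $j+n$ both lie in $A\setminus B$, then so does the walk $j,\,j+a,\,j+a+b,\,j+n$, which reduces to the boundary of a triangle. Using such walks, we join the lifted edges into a closed walk based at $0$ with the required class.
\end{proof}

The noncontractible loops cut $\T$ into $2m$ annuli, or leave it whole if $m=0$. In each piece, the part lying outside all contractible loops is a single region, which we call \emph{outer}. The $k$ contractible loops surrounding the marked face are nested. Let
\[
h_0=h(0),\ h_1,\ \dots,\ h_k
\]
be the heights of the regions met in crossing these loops from the inside out. The last of these regions is outer.

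\begin{lemma}\label{lem:adm}
Suppose that $0\in A\setminus B$. Then $(A,B)$ is admissible if and only if one of the following holds.
\begin{enumerate}
\item[(i)] Some $h_j$ is zero.
\item[(ii)] All $h_j$ are positive, $m>0$, the class $u$ of the noncontractible loops lies in $U(p)$, and $h$ vanishes on some outer region.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:lift}. If $h_j=0$, then $R$ lies in the disc bounded by the $j$th loop, so the image of $H_1(R,\Z)$ is zero and $(A,B)$ is admissible.

Otherwise all $h_j$ are positive, and $R$ contains an outer region. If $h$ is positive on every outer region, then $R$ contains them all. In this case the image is $L$, and $(A,B)$ is not admissible. In the remaining case $m>0$, and $h$ vanishes on some outer region, because the heights of consecutive outer regions differ by $1$. Then $R$ contains one simple closed curve of class $u$ and is disjoint from another. So the image is $\Z u$, and $(A,B)$ is admissible exactly when $p^u=1$.
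\end{proof}

The proof of the main theorem now reduces to two sums over walks, which we postpone to Lemma~\ref{lem:walks}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $\omega$ of type $(2a,2b,2c)$. By Lemmas~\ref{lem:bij} and~\ref{lem:split}, an $AB$ configuration with $D_A+D_B=\omega$ is specified by the following independent data:
\begin{itemize}
\item the integers $f=-\mu_A(0)/n$ and $g=-\mu_B(0)/n$;
\item the orientations of the $k$ surrounding loops, or equivalently the $\pm1$ steps of the walk $h_0,\dots,h_k$, which starts at $h_0=f-g$;
\item the orientations of the noncontractible loops, or equivalently a closed walk of $2m$ steps $\pm1$ from $h_k$, which lists the heights of the outer regions;
\item the orientations of the other $l$ loops.
\end{itemize}
Its weight is $q^{\theta(\omega)-2\delta}Q^{f+g}$. The last item does not affect admissibility. We remove the common factor $2^lq^{\theta(\omega)-2\delta}$, and sum $Q^{f+g}$ over the admissible choices of the first three items.

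The choices with $0\in A\cap B$ are those with $f,g\ge0$. They contribute
\begin{equation}\label{eqn:c0}
\frac{2^k}{(1-Q)^2}\binom{2m}{m}.
\end{equation}
The choices with $0\in A\setminus B$ are those with $f\ge0>g$. For a given value of $h_0=f-g\ge1$, the sum of $Q^{f+g}$ over these is
\[
\sum_{f=0}^{h_0-1}Q^{2f-h_0}=Q^{-1}[h_0]=\frac{\sigma-2}{(1-Q)^2}\,[h_0].
\]
By Lemma~\ref{lem:walks}(2), case (i) of Lemma~\ref{lem:adm} therefore contributes
\begin{equation}\label{eqn:c1}
\frac{\sigma^k-2^k}{(1-Q)^2}\binom{2m}{m}.
\end{equation}

Case (ii) occurs only when $m>0$ and $u\in U(p)$. By the reflection principle, there are $\binom{2m}{m+h}$ closed walks of $2m$ steps from $h\ge1$ that visit $0$. By Lemma~\ref{lem:walks}(1), this case contributes
\begin{equation}\label{eqn:c2}
\frac{(\sigma-2)\,\sigma^k}{(1-Q)^2}\sum_{h=1}^m\binom{2m}{m+h}[h].
\end{equation}
The sum of \eqref{eqn:c0}, \eqref{eqn:c1} and, when it is present, \eqref{eqn:c2} is $\sigma^k\kappa_p(\omega)/(1-Q)^2$. The theorem follows from Lemma~\ref{lem:AB}.
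\end{proof}

\subsection{The determinant}

The next lemma is Kenyon's expansion \cite[Theorem 1]{Ke}. That result is stated for planar graphs, so we include the argument in order to check the signs on $\T$.

\begin{lemma}\label{lem:kenyon}
We have
\[
\Phi_u=\sum_\omega q^{\theta(\omega)}\prod_{\text{loops }\gamma\text{ of }\omega}\tr\phi_\gamma,
\]
where $\omega$ runs over the double-dimer configurations of type $(2a,2b,2c)$.
\end{lemma}

\begin{proof}
Give each edge its own scalar variable. The monomials of $\det K_u$ then correspond to double-dimer configurations. A permutation of blocks of size $2$ is even, so the coefficient of $\omega$ is a product over its components. A doubled edge contributes $\det\phi_e=1$.

For a loop $\gamma$ with $2r$ edges, let $\nu$ and $\nu'$ be the products of the variables on its two alternating sets of edges. Eliminating blocks around the loop, we find that its determinant is $\det(\nu I-(-1)^r\nu'\phi_\gamma)$, for one of the two orientations of $\gamma$. The coefficient of $\nu\nu'$ is $(-1)^{r+1}\tr\phi_\gamma$.

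The product of the signs $(-1)^{r+1}$ is $\sgn(D)\sgn(D')$ for any splitting $\omega=D+D'$. By Lemma~\ref{lem:split} we may take $D$ and $D'$ of type $(a,b,c)$, and then the product is $1$ by Lemma~\ref{lem:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Consider the term of $\omega$ in $\Phi_u$. A contractible loop that does not surround the marked face has trace $2$. One that does has trace $\sigma$, by Lemma~\ref{lem:comm}. The noncontractible loops are all isotopic in $\T^\circ$, up to orientation, to one curve $\gamma$ (see Section~\ref{sec:traces}). Together they contribute
\[
G=(\tr\phi_\gamma)^{2m}=\binom{2m}{m}+\sum_{h=1}^m\binom{2m}{m+h}\tr\phi_\gamma^{2h}.
\]
If $\gamma$ has class $\pm u$, then $\tr\phi_\gamma^{2h}=\alpha^{2h}+\alpha^{-2h}$. If it does not, then by Lemma~\ref{lem:trace} the coefficient of $\beta^0$ in $\tr\phi_\gamma^{2h}$ contains only positive powers of $\alpha$. In both cases $\CT G=\binom{2m}{m}$.

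Moreover,
\[
\frac{\alpha^2}{(1-Q\alpha^2)(1-Q^{-1}\alpha^2)}=\sum_{h\ge1}[h]\,\alpha^{2h}.
\]
The constant term of the product of this series with $G$ is $\sum_{h=1}^m\binom{2m}{m+h}[h]$ if $\gamma$ has class $\pm u$, and is zero otherwise. So the formula of Theorem~\ref{thm:det} agrees with \eqref{eqn:main} term by term. There are finitely many $\omega$, so finitely many $u$ contribute.
\end{proof}

\begin{remark}\label{rem:more}
Pairs $(X,Y)$ whose commutator has eigenvalues $Q^{\pm1}$ form, up to conjugation, the phase space of the two-particle Ruijsenaars-Schneider system \cite{FR}. It is natural to ask whether the $N$-particle system computes $W$ for $N$ very general translates of $C$, and in particular for $N$ general lines through the origin. We have not proved this for $N\ge3$. The labels then satisfy incidence conditions in $\C^N$, and Lemma~\ref{lem:chi} has no direct analogue.
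\end{remark}

\subsection{Examples}

\begin{example}
Let $(a,b,c)=(1,1,1)$, so that $Z$ is a pair of lines. There are three dimer configurations of type $(1,1,1)$, with weights $1$, $q$ and $q^2$. Any two of them form a hexagon, and the hexagon formed by the first and third surrounds the marked face. The sum in \eqref{eqn:main} is
\[
1+q^2+q^4+2q+2q^3+q^2(q^3+q^{-3})=(1+q+q^2)^2(q^{-1}-1+q).
\]
Hence $W(Z)=(q^{-1}-1+q)/(1-q)^2$, which is the known series of a node.
\end{example}

\begin{example}
Let $(a,b,c)=(3,4,5)$. This curve is neither planar nor Gorenstein. Up to translation there are four box configurations, obtained from $\Gamma$ by adding any subset of $\{1,2\}$. They give $48$ dimer configurations, and
\[
[z_1^3z_2^4z_3^5]\det K=\pm(1+q+q^3+q^4)\frac{1-q^{12}}{1-q},\qquad
W(C)=\frac{q^{-2}+q^{-1}+q+q^2}{1-q}.
\]
\end{example}

\begin{example}\label{ex:789}
Let $(a,b,c)=(7,8,9)$ and $u_0=(6,-3,-2)$. Choose $p$ and $p'$ so that the characters $u\mapsto p^u$ and $u\mapsto p'^{\,u}$ of $L$ have kernels $0$ and $\Z u_0$, respectively. We claim that $C\cup pC$ and $C\cup p'C$ have the same semigroup of values, but different series.

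By \cite{He}, the ideal of $C$ is generated by
\[
x_2^2-x_1x_3,\qquad x_1^5-x_2x_3^3,\qquad x_3^4-x_1^4x_2.
\]
So in any degree containing two or more monomials, some two of them differ by one of these three relations. None of the three is proportional to $u_0$. Hence, for both curves, the degree $i$ part of $\cO_Z$ is zero, a non-coordinate line, or $\C^2$, according as there are zero, one, or more monomials of degree $i$. This information determines the pairs of orders of vanishing of the elements of $\cO_Z$, so the two semigroups of values agree.

Here $n=24$. The edges of types $1$ and $3$ form eight cycles of length $6$, so there is a dimer configuration of type $(6,0,18)$. The edges of types $1$ and $2$ form three cycles of length $16$, so there is one of type $(8,16,0)$. Their sum $\omega$ has type $(14,16,18)$. The difference of their types is nonzero and orthogonal to $u_0$. By Lemma~\ref{lem:cocycle}, $\omega$ has noncontractible loops of class $\pm u_0$. Theorem~\ref{thm:two} now shows that $W(C\cup p'C)-W(C\cup pC)$ is a nonzero Laurent polynomial with nonnegative coefficients.
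\end{example}

\section{Weights}

In this section we prove the three lemmas postponed above. They do not depend on the earlier results.

\subsection{Sums over walks}

A \emph{walk} here is a sequence of integers $h_0,\dots,h_k$ with steps $\pm1$. We give it the weight $[h_0]$.

\begin{lemma}\label{lem:walks}\leavevmode
\begin{enumerate}
\item For $h\ge1$, the walks with all terms positive and $h_k=h$ have total weight $\sigma^k[h]$.
\item The walks with $h_0>0$ that visit $0$ have total weight $(\sigma^k-2^k)/(\sigma-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction on $k$ from $[h-1]+[h+1]=\sigma[h]$ and $[0]=0$.

For part (2), suppose that the first visit to $0$ is at time $j+1$. The initial segment $h_0,\dots,h_j$ is positive and ends at $1$, so such segments have total weight $\sigma^j$ by part (1). The last $k-1-j$ steps are arbitrary. The total is $\sum_{j=0}^{k-1}\sigma^j2^{k-1-j}$, as required.
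\end{proof}

\subsection{Traces}\label{sec:traces}

\begin{lemma}\label{lem:comm}
The monodromy around the puncture has trace $\sigma$.
\end{lemma}

\begin{proof}
Up to conjugation and inversion, this monodromy is $XYX^{-1}Y^{-1}$. Its trace is
\[
2(1+\eta)-\eta(\alpha^2+\alpha^{-2})=2-\eta(\alpha-\alpha^{-1})^2=\sigma.\qedhere
\]
\end{proof}

We use the classification of curves on the once-punctured torus \cite{FM}: a simple closed curve in $\T^\circ$ with nonzero homology class is determined up to isotopy by that class. In particular, it is isotopic in $\T^\circ$ to a straight closed geodesic.

\begin{lemma}\label{lem:trace}
In the setting of Definition~\ref{def:Ku}, let $\gamma\subset\T^\circ$ be a simple closed curve of class $iu+ju'$ with $j\ne0$. For every $r\ge1$, the coefficient of $\beta^0$ in $\tr\phi_\gamma^r$ contains only positive powers of $\alpha$.
\end{lemma}

\begin{proof}
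Reversing $\gamma$ does not change the trace, so we may assume that $j>0$ and that $\gamma$ is straight. Then $\phi_\gamma^r$ is conjugate to
\[
X^{i_1}YX^{i_2}Y\cdots X^{i_{rj}}Y,\qquad
i_\nu=\lfloor\nu i/j+x\rfloor-\lfloor(\nu-1)i/j+x\rfloor,
\]
for some real number $x$. Put $\lambda_\nu=i_\nu-i/j$. The $\lambda_\nu$ sum to zero, and their sum over any cyclic interval of indices is greater than $-1$.

Index the two standard basis vectors by $+1$ and $-1$, and expand the trace as a sum over cyclic sequences $(s_1,\dots,s_{rj})$ of signs. The factor $X^{i_\nu}$ contributes $\alpha^{s_\nu i_\nu}$. The $(s_\nu,s_{\nu+1})$ entry of $Y$ is $\beta^{(s_\nu+s_{\nu+1})/2}$ times a power series in $\alpha$, and that series is divisible by $\alpha^2$ when $(s_\nu,s_{\nu+1})=(-1,+1)$.

The terms of degree zero in $\beta$ are those with $\sum s_\nu=0$. Such a sequence is not constant, so it has $\rho\ge1$ maximal cyclic runs of the sign $+1$. The order of its term in $\alpha$ is at least
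\[
2\rho+\sum_\nu s_\nu i_\nu=2\rho+\sum_\nu s_\nu\lambda_\nu=2\rho+2\sum_{\nu:\,s_\nu=+1}\lambda_\nu.
\]
Each of the $\rho$ runs contributes more than $-1$ to the last sum, so this order is positive.
\end{proof}

\end{document}
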